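\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proofbox}{\hspace*{\fill}\rule{1ex}{1.4ex}}
\newenvironment{proof}{\noindent{\bf Proof}.}{\proofbox\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}.}{\proofbox\par\medskip}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{The Fluctuations of the Mixing Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distribution of the worst-case mixing time $M$ of the simple random walk on the giant component of $G_{n,d/n}$, with $d>1$ bounded away from 1. For $d=o((\ln n)^{1/3})$, and in particular for constant $d$, we prove a Gumbel limit law: if $\bar M$ is a median of $M$, then
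$\p[M\le \bar M(1+2u/\ln n)]\to 2^{-e^{-u}}$.
For all $d=o(\sqrt{\ln n\ln\ln n})$, where Fountoulakis and Reed found the order of the mixing time to be $(\ln n/d)^2$, we show that its fluctuations have order at most $\ln n/d^2+\sqrt{\ln n/d}$. Both results hold for the usual mixing time and for its time-averaged version, at every accuracy.
\end{abstract}

\section{Introduction}

The simple random walk on a connected graph moves at each step to a uniformly chosen neighbour. Let $P$ be its transition matrix and $\pi$ its stationary distribution, which is proportional to the degrees. For a fixed $\eps\in(0,1)$, the mixing time and the averaged mixing time are
\begin{align*}
T_{mix}&=\sup_{x_0}\min\{t:\ d_{TV}(x_0P^t,\pi)<\eps\},\\
T'_{mix}&=\sup_{x_0}\min\Big\{t:\ d_{TV}\Big(\frac1t\sum_{s<t}x_0P^s,\pi\Big)<\eps\Big\},
\end{align*}
where $x_0$ ranges over initial distributions. We consider the largest component $H$ of $G_{n,p}$, where $p=d/n$ and $d\ge1+\alpha$ for a fixed $\alpha>0$. As usual, a.a.s.\ means with probability tending to 1.

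Fountoulakis and Reed~\cite{FR} proved, for $\eps=1/e$ and $d<\sqrt{\ln n\ln\ln n}$, that a.a.s.\ $T'_{mix}=O((\ln n/d)^2)$, and that long induced paths give a matching lower bound. Benjamini, Kozma and Wormald~\cite{BKW} treated constant $d$ independently. The order of the mixing time was later found in the critical window by Nachmias and Peres~\cite{NP}, and just above it by Ding, Lubetzky and Peres~\cite{DLP}. Addario-Berry, Reed and Yap~\cite{ARY} have given bounds for general degree sequences. From a typical starting vertex the walk is much faster: for constant $d$, Berestycki, Lubetzky, Peres and Sly~\cite{BLPS} proved cutoff at a time of order $\ln n$.

The worst starting vertex lies in the most extreme of many local obstructions, so it is natural to look for an extreme value law. Let $M$ be either $T_{mix}(H)$ or $T'_{mix}(H)$, and let $\bar M$ be a median of $M$. We prove:

\begin{theorem}\label{gumbel}
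If $1+\alpha\le d=o((\ln n)^{1/3})$, then for every real $u$
\[\p\left[M\le\bar M\Big(1+\frac{2u}{\ln n}\Big)\right]\longrightarrow 2^{-e^{-u}}.\]
\end{theorem}

In this form the law does not depend on $d$, on $\eps$, or on the choice of mixing time. It cannot hold in the whole range of~\cite{FR}: when $d$ has order $\sqrt{\ln n}$, the scale $\bar M/\ln n$ is bounded and $M$ is an integer. Concentration, however, persists almost to the end of that range.

\begin{theorem}\label{tight}
If $1+\alpha\le d=o(\sqrt{\ln n\ln\ln n})$, then $\bar M=\Theta((\ln n/d)^2)$ and
\[\frac{M-\bar M}{\ln n/d^2+\sqrt{\ln n/d}}\]
is bounded in probability.
\end{theorem}

We first identify $M$, up to a power of $\ln\ln n$, with a quantile of the time needed to leave a large set from a pendant tree. This builds on the link between mixing and hitting in~\cite{Ol,PS,BHP}, and on the level set method of~\cite{BK,LMS}. We then prove a ratio limit theorem for the weight of slow trees, without having to find their optimal shape when $d$ is constant. The model for this step is Kesten's argument for self-avoiding walks~\cite{Kes}. Van der Hofstad and Kager~\cite{HK} used pattern and ratio limit theorems in a similar spirit to obtain Gumbel laws for largest clusters.

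We end the introduction with notation and the results that we quote. Put
\[L=\ln n,\qquad \ell=L/d,\qquad q=de^{-d}.\]
We always assume $d=o(\sqrt{L\ln L})$, so $\ell\ge L^{2/5}$ and $L/\ln(d+1)=o(\ell^2)$. Passing to subsequences, we assume that $d$ converges or tends to infinity. The letters $c,C$ denote positive constants that may change from line to line. For a vertex set $S$, let $\vol(S)$ be its total degree, $e(S)$ the number of edges inside it, and $\partial S$ the set of edges leaving it. The {\em core} of $H$ is its maximal subgraph of minimum degree at least 2. The trees left when the core is removed are the {\em decorations}. The following hold a.a.s.

\begin{itemize}
\item[(F1)] Every connected $S\subseteq H$ with $|S|\ge C\ell$ and $\pi(S)\le1/2$ has $|\partial S|\ge cd|S|$. Every connected $S$ has $e(S)\le Cd|S|$, and $e(S)\le2|S|$ if $|S|\le n/(60d^2)$. See \cite[Lemmas 2.1--2.3 and 3.1]{FR}.
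\item[(F2)] At least $cn$ edges must be deleted to make $G_{n,p}$ bipartite. See~\cite{CGHS} or \cite[Theorem 1.1]{GKK}.
\item[(F3)] All degrees are at most $L$, the core has at least $cn$ vertices, $\vol(H)=\Theta(dn)$, and all other components have at most $L^2$ vertices. See~\cite{JLR,Pit}.
\end{itemize}

We also use the Efron--Stein inequality~\cite{BLM}: for any function $\Lambda$ of $G=G_{n,p}$,
\begin{equation}\label{ES}
\mathrm{Var}\,\Lambda\le p\sum_{e}\ex\big(\Lambda(G+e)-\Lambda(G-e)\big)^2,
\end{equation}
where $e$ ranges over all pairs of vertices.

In Section~\ref{plan} we state five lemmas and deduce both theorems. Sections~\ref{exit}--\ref{heart} prove the lemmas.

\section{The Slowest Decoration}\label{plan}

A rooted tree $T$ will always be hung, by one edge at its root, from a vertex $r\notin T$. If $r$ belongs to a graph $G$, the result is $G+_rT$. The {\em depth} $|x|$ of $x\in T$ is its distance from $r$. A {\em branch} is a vertex together with its descendants. We give $T$ the weight $w(T)=q^{|T|}/|\mathrm{Aut}\,T|$. By Cayley's formula,
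\begin{equation}\label{size}
w(|T|=k)=\frac{k^{k-1}}{k!}q^k\le e^{k-1}q^k\le e^{-cdk}.
\end{equation}

A {\em marked tree} $(T,x)$ has a {\em spine}, the path from the root to $x$. Deleting the edges of the spine leaves a sequence of $|x|$ rooted trees, the {\em beads}. If each choice of $x$ receives weight $w(T)$, then the weight of a sequence of beads is the product of their weights. In particular, if a set $J$ of spine vertices carries no leaves, the ways of attaching $i$ leaves to $J$ multiply the weight by $(q|J|)^i/i!$ in total, with independent uniform positions.

Unless we say otherwise, walks run in continuous time and jump at rate 1. Let $\tau_A$ be the exit time from $A$, and $\hat\tau_A$ the number of jumps it takes. Let $g_A(u,v)$ be the expected time that the walk from $u$ spends at $v$ before $\tau_A$, divided by $\deg v$. Set $\xi=1$ if $M=T_{mix}$, and let $\xi$ be an independent uniform variable on $[0,1]$ if $M=T'_{mix}$. For a random time $\tau$ put
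\[Q[\tau]=\inf\{t:\ \p[\tau>\xi t]\le\eps\}.\]
Note that $Q[\tau]\le\ex\tau/\eps$. Let $Q_0(T,x)$ be this quantity for the passage time from $x$ to $r$, and let $Q_0(T)=\max_xQ_0(T,x)$.

\begin{lemma}\label{first}
There is $t^*=\Theta(\ell^2)$ such that $w(Q_0>s^2t^*)=n^{-s+o(1)}$ for every fixed $s>0$.
\end{lemma}

The scales of our two theorems are
\[\sigma=2t^*/L=\Theta(\ell/d),\qquad \psi=\max\{\sigma,\sqrt\ell\}.\]
Fix a large constant $K$, so that $w(|T|>K\ell)\le n^{-3}$. Since $Q_0(T,x)\le2|T||x|/\eps$, there is $c_0>0$ such that $|T|\le K\ell$ and $Q_0(T,x)\ge t^*/4$ imply $|x|\ge c_0\ell$. Let
\[\cT=\{T:\ |T|\le K\ell,\ Q_0(T)>0.81\,t^*\},\qquad\text{so that } w(\cT)=n^{-0.9+o(1)}.\]

At our precision the surroundings of a tree matter. For a graph $G$ on $[n]$, let $\cA$ be the family of sets of at most $n/L^5$ vertices. For the walk from $x$ in $G+_rT$ define
\[Q_{G,r}(T,x)=\max_{A\in\cA}Q[\tau_{A\cup T}],\qquad Q_{G,r}(T)=\max_{|x|\ge c_0\ell}Q_{G,r}(T,x),\]
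an empty maximum being 0. Put $\nu_{G,r}(t)=w(Q_{G,r}>t)$.

We need a version of the core that is insensitive to single edges. A {\em twig} is a set of at most $L^2$ vertices that induces a tree and has at most one boundary edge. Let $R(G)$ be the set of vertices lying in no twig; it contains the core. Let $G^T$ be $G$ with all edges meeting $T$ deleted. A {\em trap} is a twig $T\in\cT$ hanging from a vertex $r\in R(G^T)$, and its {\em value} is $Q_{G^T,r}(T)$. Let $Q^*$ be the largest value of a trap of $G_{n,p}$, or 0 if there is none.

\begin{lemma}\label{reduce}
Let $(1-o(1))t^*\le t\le2t^*$ and $s_1=(\ln L)^5$. There is $\delta=o(1)$ such that a.a.s.:
\begin{itemize}
\item[(i)] $Q^*>t$ implies $M>t-s_1$, and $Q^*\le t$ implies $M\le t+s_1$;
\item[(ii)] every trap $T$ of value greater than $t$ has $Q_0(T)>(1-\delta)t^*$.
\end{itemize}
\end{lemma}

Let $\chi(y)=\min\{1,\max\{y,0\}\}$. For $\cF\subseteq\cT$ and $G=G_{n,p}$ set
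\[\Lambda_\cF(t)=\sum_{r\in R(G)}\sum_{T\in\cF}w(T)\,\chi(Q_{G,r}(T)-t).\]

\begin{lemma}\label{poisson}
Let $\cF\subseteq\cT$ and $0\le t\le2t^*$, and let $Q^{(1)},Q^{(2)},\dots$ be the values of the traps that belong to $\cF$. Then $\mathrm{Var}\,\Lambda_\cF(t)\to0$ and
\[\ex\prod_i\big(1-\chi(Q^{(i)}-t)\big)=e^{-\ex\Lambda_\cF(t)}+o(1).\]
\end{lemma}

Call a vertex $r$ of $G$ {\em $\eta$-free} if $g_A(r,r)\le\eta\ell$ and $\ex_r\tau_A\le\eta\ell^2$ for all $A\in\cA$.

\begin{lemma}\label{free}
For each fixed $\eta\in(0,1)$, a.a.s.\ all but $n^{1-c\eta}$ vertices of $R(G_{n,p})$ are $\eta$-free.
\end{lemma}

The last lemma is deterministic, and it is the main step.

\begin{lemma}\label{ratio}
Let $\eta=o(1)$ and $t\sim t^*$. The following hold uniformly over graphs $G$ and $\eta$-free vertices $r$, with $\nu=\nu_{G,r}$.
\begin{itemize}
\item[(i)] If $|T|\le K\ell$, then $Q_{G,r}(T)\le Q_0(T)+o(\ell^2)$. Also $\nu(s^2t^*)=n^{-s+o(1)}$ for $1/2<s<2$.
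\item[(ii)] If $d=o(L^{1/3})$, then $\nu(t+u\sigma)/\nu(t)\to e^{-u}$ for every real $u$.
\item[(iii)] If $d\to\infty$, then for every $B$ there is $B'=B'(B)$ such that $\nu(t-B'\psi)\ge B\nu(t)$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proofof}{Theorems \ref{gumbel} and \ref{tight}}
The function $\bar\Lambda(t)=\ex\Lambda_\cT(t)$ is continuous and non-increasing. Let $(1-o(1))t^*\le t\le1.5\,t^*$. Lemmas~\ref{reduce}(i) and~\ref{poisson} give
\begin{equation}\label{sandwich}
\p[M\le t-s_1]-o(1)\le e^{-\bar\Lambda(t)}\le\p[M\le t+s_1+1]+o(1).
\end{equation}

Let $\cF=\{T\in\cT: Q_0(T)\le(1-\delta)t^*\}$, with $\delta$ from Lemma~\ref{reduce}(ii). For this family the product in Lemma~\ref{poisson} is a.a.s.\ 1, so $\ex\Lambda_\cF(t)\to0$. Moreover $w(\cT\setminus\cF)\le n^{-1+o(1)}$. So by Lemma~\ref{free}, if $\eta\to0$ slowly enough, the vertices that are not $\eta$-free a.a.s.\ contribute $o(1)$ to $\Lambda_\cT(t)$. For an $\eta$-free vertex, Lemma~\ref{ratio}(i) shows that trees outside $\cT$ contribute at most $n^{-3}$ to $\nu_{G,r}(t)$. Since the variance tends to 0, a.a.s.
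\begin{equation}\label{sum}
\sum_r\nu_{G,r}(t+1)-o(1)\le\bar\Lambda(t)\le\sum_r\nu_{G,r}(t)+o(1),
\end{equation}
where $r$ ranges over the $\eta$-free vertices of $R(G)$.

Hence $\bar\Lambda(s^2t^*)\to0$ for $s>1$. For $s<1$ we have $\bar\Lambda(s^2t^*)\to\infty$, because $Q_{G,r}\ge Q_0$ on $\cT$ and a.a.s.\ $|R(G)|\ge cn$. So $\bar\Lambda(b)=1$ for some $b\sim t^*$.

If $d=o(L^{1/3})$, then (\ref{sum}) and Lemma~\ref{ratio}(ii) give $\bar\Lambda(b+u\sigma)\to e^{-u}$. As $s_1=o(\sigma)$, it follows from (\ref{sandwich}) that
\[\p[M\le b+u\sigma]\to\exp(-e^{-u}).\]
Thus $\bar M=b-\sigma\ln\ln2+o(\sigma)$ and $\sigma\sim2\bar M/L$. This proves Theorem~\ref{gumbel}, and Theorem~\ref{tight} for bounded $d$.

If $d\to\infty$, then (\ref{sum}) and Lemma~\ref{ratio}(iii) give $\bar\Lambda(b-B'\psi-1)\ge B-o(1)$ and $\bar\Lambda(b+B'\psi+1)\le1/B+o(1)$. By (\ref{sandwich}), $(M-b)/\psi$ is bounded in probability, which proves Theorem~\ref{tight}.
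\end{proofof}

\section{Some Facts about Exit Times}\label{exit}

In this section $\ell$ is any large parameter and $B$ is a constant, on which the other constants may depend. We take $|T|\le B\ell$, start the walk in $G+_rT$ at $x\in T$ with $|x|\ge\ell/B$, and write $\tau=\tau_{A\cup T}$, $g=g_{A\cup T}$ and $F(t)=\p[\tau>\xi t]$.

We recall three standard facts. For $u,v\in T$, the value $g(u,v)$ is $g_A(r,r)$ plus the depth of their last common ancestor. The passage from the root of a branch with $k$ vertices to its parent takes mean time $2k-1$. Attaching such a branch at $y$ delays the walk, under the natural coupling, by a time of mean $2k\,g(x,y)$.

Call a density on $\mathbb R$ {\em smooth} if it is at most $C\ell^{-2}$ and its derivative is at most $C\ell^{-4}$ in absolute value. Adding an independent variable preserves smoothness.

\begin{lemma}\label{smooth}
\begin{itemize}
\item[(a)] The passage time to an ancestor at distance at least $\ell/B$ has a smooth density. Hence $\tau$ has a smooth density $f$.
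\item[(b)] $|\p[\hat\tau>s]-\p[\tau>s]|\le C\ell^{-2}$ for $s\le B\ell^2$.
\item[(c)] $-F'(t)=\ex[\xi f(\xi t)]\ge c\ell^{-2}(1-F(t))$ for $t\le B\ell^2$.
\item[(d)] Suppose $\ex\tau\le B\ell^2$. Then $Q[\tau]=\Theta(\ell^2)$. If moreover $\ex|\tau'-\tau|\le\theta\ell^2$ with $\theta\le1$, then $|Q[\tau']-Q[\tau]|\le C\sqrt\theta\,\ell^2$.
\end{itemize}
\end{lemma}
\begin{proof}
If the walk cannot exit, then $f=0$ and $F=1$, and the claims about $\tau$ are trivial. For a killed walk with transition probabilities $p_s$, let $g^\la(u,v)=\int_0^\infty e^{-\la s}p_s(u,v)\,ds/\deg v$. This is the inverse of $(1+\la)\mathsf D-\mathsf A$, where $\mathsf D$ and $\mathsf A$ are the degree and adjacency matrices on the domain. The time $\zeta$ of the last departure from the starting vertex $v$ has Laplace transform $g^\la(v,v)/g^0(v,v)$, and it is independent of the remaining lifetime.

(a) Kill the walk at an ancestor at distance $k$ from $v$, so that $g^0(v,v)=k$. If $\phi$ vanishes at that ancestor, Cauchy--Schwarz along the path gives
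\[\phi(v)^2\le\Big(2\sum_{yz\in E}(\phi(y)-\phi(z))^2\sum_y\deg(y)\phi(y)^2\Big)^{1/2}.\]
By the variational formula for $g^\la(v,v)$, this yields $g^\la(v,v)\le\la^{-1/2}$ for $\la>0$. Since $g^\la(v,v)$ is a positive combination of terms $1/(\theta+\la)$ with $\theta>0$, we get $|g^\la(v,v)|\le C|\la|^{-1/2}$ for $|\arg\la|\le3\pi/4$. Now split the passage into eight independent passages over nearly equal distances. Its characteristic function at $u$ has modulus at most $\min\{1,C(\ell^2|u|)^{-4}\}$, and Fourier inversion proves (a).

(b) Taking $\la=e^{-iu}-1$ gives the same bound for the number of jumps when $|u|\le\pi/2$. The number of jumps from $x$ to $r$ has fixed parity, so we may invert over this interval. Its point probabilities are at most $C\ell^{-2}$, and they change by at most $C\ell^{-4}$ in two steps. Therefore, for some $b_s$,
\[\p[\hat\tau>s']=\p[\hat\tau>s]+b_s(s'-s)+O(\ell^{-2}+\ell^{-4}(s'-s)^2).\]
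Average this over a Poisson variable $s'$ of mean $s$.

(c) Kill the walk at $r$. Its jumps along the path from $x$ to $r$ alone keep it alive until time $B\ell^2$ with probability at least $c$. For $s\le B\ell^2$, Cauchy--Schwarz then gives
\[\frac{p_s(x,x)}{\deg x}=\sum_y\frac{p_{s/2}(x,y)^2}{\deg y}\ge\frac{c}{|T|}.\]
So $\zeta$ has density at least $c\ell^{-2}$ on $[0,B\ell^2]$, and $f(s)\ge c\ell^{-2}\p[\tau-\zeta\le s]\ge c\ell^{-2}\p[\tau\le s]$. Finally, $\xi$ and $\p[\tau\le\xi t\mid\xi]$ are positively correlated.

(d) The first claim follows from (a) and $Q[\tau]\le\ex\tau/\eps$. By (a) and Markov's inequality, the tails of $\tau$ and $\tau'$ differ by at most $C\sqrt\theta$. Now apply (c).
\end{proof}

Next we measure the effect of small changes to $T$. A tilde refers to the changed tree, and $D(s)=\p[\tilde\tau>s]-\p[\tau>s]$. Let $\varphi(v)=\ex_ve^{-\la\tau}$. To {\em slide} a branch is to detach it from a vertex $z$ and attach it to another child $y$ of $z$. We write $x\succeq y$ if $x$ is $y$ or a descendant of $y$.

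\begin{lemma}\label{surgery}
\begin{itemize}
\item[(a)] If a leaf is attached at $y$, then $D$ has Laplace transform
$\big(1+\frac1{1+\la}\big)g^\la(x,y)\tilde\varphi(y)$. In particular $D\ge0$.
\item[(b)] Slide a branch from $z$ to $y$, where $|z|\ge\ell/B$ and $g(z,z)\le B\ell$. Let $m$ be the resulting size of the branch rooted at $y$. If the moved branch is a leaf other than $x$, then
\[D(s)=2f(s)\mathbf 1\{x\succeq y\}+O(m\ell^{-3}).\]
If the moved branch contains $x$, then $D(s)=O(m\ell^{-2})$.
\end{itemize}
\end{lemma}
\begin{proof}
The transform of $D$ is $(\varphi(x)-\tilde\varphi(x))/\la$. Write $\varphi_z(v)$ for the transform of the passage time from $v$ to its ancestor $z$. Consider a branch with $k$ vertices and root $y'$, attached at $y$. Eliminating its vertices from the linear equations for $\varphi$ adds $\beta=1+\la-\varphi_y(y')$ to the diagonal entry at $y$. The function $\beta/\la$ is the transform of a positive measure of mass $2k$, and for a leaf it is $1+1/(1+\la)$. The resolvent identity now gives (a).

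For (b), let $v$ lie outside the moved branch. Then $\tilde\varphi(y)=\tilde\varphi_z(y)\tilde\varphi(z)$ and $g^\la(v,y)=\varphi_z(y)g^\la(v,z)+\mathbf 1\{v\succeq y\}\varphi_z(v)$. Hence
\begin{align*}
\varphi(v)-\tilde\varphi(v)&=\beta\big[g^\la(v,y)\tilde\varphi(y)-g^\la(v,z)\tilde\varphi(z)\big]\\
&=\beta\tilde\varphi(z)\big[\mathbf 1\{v\succeq y\}\varphi_z(v)\tilde\varphi_z(y)-g^\la(v,z)\big(1-\varphi_z(y)\tilde\varphi_z(y)\big)\big].
\end{align*}
Divide by $\la$ and invert. In the second term, $\tilde\varphi(z)(1-\varphi_z(y)\tilde\varphi_z(y))$ represents the difference between a smooth density and a random shift of it of mean $O(m)$. This difference is $O(m\ell^{-4})$, and it is convolved with a measure of mass $O(k\ell)$. So the second term contributes $O(km\ell^{-3})$.

For a leaf and $v=x\succeq y$, the first term is twice the density of the passage time from $x$ to $z$, plus the new exit time from $z$, plus an independent time of mean $O(m)$. The old and new exit times from $z$ have densities differing by $O(\ell^{-3})$: by (a), each differs from the density without the leaf by the derivative of $O(\ell)$ times a smooth density. So the first term is $2f+O(\ell^{-3})$.

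If the moved branch contains $x$, apply the identity with $v=z$. The only other change is an extra passage from $y$ to $z$, of mean $2m-1$. Both effects are $O(m\ell^{-2})$.
\end{proof}

\section{The Cost of a Slow Tree}\label{cost}

Here we prove Lemma~\ref{first}. Let the walk cross each edge at rate 1, and let $Z_v$ be the time it spends at $v$ before reaching $r$. The passage time $\tau$ of the original walk from $x$ to $r$ is distributed as $\sum_{uv\in E}(Z_u+Z_v)$, where $Z_r=0$ and the edge to $r$ is included. The Markov property gives $\ex Z_uZ_v=(g(x,u)+g(x,v))g(u,v)$, with $g=g_T$. Expanding the square yields
\begin{equation}\label{local}
\ex(Z_u-Z_v)^2\le2|T|\,\mathrm{dist}(u,v).
\end{equation}

\begin{proofof}{Lemma \ref{first} for bounded $d$}
Replacing $d$ by its limit changes the weight of a tree with $O(L)$ vertices by a factor $n^{o(1)}$, so let $d$ be fixed. Put $W(s)=w(Q_0>s^2)$. By (\ref{size}) and the example of a path, $e^{-Cs}\le W(s)\le e^{-cs}$ for large $s$. It suffices to show that $-s^{-1}\ln W(s)$ has a limit $\kappa$, for then $t^*=(L/\kappa)^2$ works.

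At least half of $W(s)$ comes from trees with at most $Cs$ vertices. In such a tree choose $x$ attaining $Q_0$; necessarily $|x|\ge cs$. Some class of depths modulo $\lceil\sqrt s\rceil$ contains $O(\sqrt s)$ vertices. Add $r$ and $x$ to these, and close the set under taking last common ancestors. The resulting set $Y$ has size $O(\sqrt s)$.

The subtree spanned by $Y$ consists of one segment for each $y\in Y\setminus\{r\}$, which runs from $y$ to just before its nearest ancestor in $Y$. Say that it has $l_y$ vertices, and that the beads hanging from them have $m_y$ vertices in total. All of these are within distance $O(\sqrt s)$ of $y$. By (\ref{local}),
\begin{equation}\label{coarse}
\ex\Big|\tau-2\sum_ym_yZ_y\Big|=O(s^{7/4}).
\end{equation}
The {\em type} records the tree structure of $Y$, the position of $x$, and all pairs $(l_y,m_y)$. There are $e^{o(s)}$ types. So one of those that occur satisfies $\prod_yW_y\ge W(s)e^{-o(s)}$, where $W_y$ is the weight of all sequences of $l_y$ beads with $m_y$ vertices.

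For $k\ge s$, replace each segment of this type by a concatenation of any $k$ such sequences. The law of $(Z_y)_{y\in Y}$ depends only on the network of resistances $l_y$, so this vector is multiplied by $k$. Each $m_y$ is also multiplied by $k$, and (\ref{coarse}) holds for the new tree with error $O(k^2s^{7/4})$. By Lemma~\ref{smooth}(d), every new tree has $Q_0\ge(1-o(1))k^2s^2$, where $o(\cdot)$ refers to $s\to\infty$. A tree admits at most $(Cks)^{|Y|}$ placements of $Y$. Therefore
\[W((1-o(1))ks)\ge(Cks)^{-|Y|}\big(W(s)e^{-o(s)}\big)^k.\]
Let $k\to\infty$, and then let $s\to\infty$ along a sequence attaining the upper limit of $s^{-1}\ln W(s)$. As $W$ is monotone, the lower limit is at least the upper limit.
\end{proofof}

When $d\to\infty$, only the number of vertices matters to first order. Let $\tau_\infty$ be the exit time of standard Brownian motion from $[-1,1]$. Its transform is $1/\cosh\sqrt{2\la}$. Let $f_\infty$ be its density, and let $a=Q[\tau_\infty]$.

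\begin{lemma}\label{path}
As $N=|T|\to\infty$ we have $Q_0(T,x)\le(a+o(1))N^2$. Moreover $Q_0(T,x)\sim aN^2$ if and only if $|x|\sim N$.
\end{lemma}
\begin{proof}
If $|x|\sim N$, the branches off the spine cause a mean delay $o(N^2)$, so $\tau/N^2$ converges in law to $\tau_\infty$. For the other claims we may assume $|x|\ge cN$. By (\ref{local}) we may replace $\tau$ by $2\bar\tau$, where $\bar\tau=\sum_vZ_v$.

Following Lov\'asz and Simonovits~\cite{LS}, let $I_t(k)$ be the largest probability that the killed walk with edge rates 1 gives to $k$ vertices of $T$ at time $t$. Set $I_t(0)=0$ and $I_t(N+1)=I_t(N)$. A maximising set loses mass through each boundary edge, and it has at least one. So
\[\partial_tI_t(k)\le I_t(k+1)-2I_t(k)+I_t(k-1).\]
Equality holds for the corresponding function $I^*$ of a path, started at its far end. Let $Y_t$ be the walk on $\{0,\dots,N\}$ with edge rates 1, absorbed at 0. The maximum principle gives
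\begin{equation}\label{curve}
I^*_t(k)-I_t(k)\ge\ex_k\big[(I^*_s-I_s)(Y_{t-s})\big]\ge0\qquad(s\le t).
\end{equation}
Since $I_t(N)=\p[\bar\tau>t]$, the upper bound follows.

Now suppose $Q_0(T,x)\sim aN^2$. We claim that $\p[\tau>uN^2]\to\p[\tau_\infty>u]$ for $0<u<a$. Otherwise, along a subsequence, $I^*_s(N)-I_s(N)\ge c$ at $s=uN^2/2$. Since $I_s$ is increasing and $I_s^*$ has a continuous scaling limit, $I^*_s(k)-I_s(k)\ge c/2$ for all $k\ge(1-c')N$. By (\ref{curve}), the two tails then differ by a constant throughout $[u,a]$. This contradicts $Q_0(T,x)\sim aN^2$.

Consequently, for every large fixed $\theta$,
\begin{equation}\label{lap}
\ex e^{-2\theta\bar\tau/N^2}\le1/\cosh\sqrt{2\theta}+e^{-a\theta}+o(1)\le3e^{-\sqrt{2\theta}}.
\end{equation}
On the other hand, let $1/(1+u_v)$ be the transform at $\la$ of the passage time from $v$ to its parent, with edge rates 1. Then $u_v=\la+\sum_{v'}u_{v'}/(1+u_{v'})$, summed over the children of $v$. Adding these equations gives $\sum_vu_v^2/(1+u_v)\le\la N$. As $\ln(1+u)\le u/\sqrt{1+u}$, Cauchy--Schwarz along the spine yields $\ex e^{-\la\bar\tau}\ge\exp(-\sqrt{\la N|x|})$. Comparing this with (\ref{lap}) and letting $\theta\to\infty$ gives $|x|\sim N$.
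\end{proof}

\begin{proofof}{Lemma \ref{first} for $d\to\infty$}
Take $t^*=a\ell^2$. By Lemma~\ref{path}, a path with $(s+o(1))\ell$ vertices has $Q_0>s^2t^*$, and every tree with this property has at least $(s-o(1))\ell$ vertices. Now use (\ref{size}), noting that $q^\ell$ and $(eq)^\ell$ are both $n^{-1+o(1)}$.
\end{proofof}

\section{From Mixing to Escaping}\label{geometry}

In this section we prove Lemmas~\ref{reduce} and~\ref{free}. Let $|T|=k$ and $j,k\le L^2$. The expected number of copies of $T$ in $G_{n,p}$ whose vertex set has at most $j$ boundary edges is at most
\begin{equation}\label{count}
\frac{n^kp^{k-1}}{|\mathrm{Aut}\,T|}\,\p[\mathrm{Bin}(k(n-k),p)\le j]\le2n\,w(T)\sum_{i\le j}\frac{(dk)^i}{i!}.
\end{equation}
Call a connected set {\em thin} if it has at most $L^2$ vertices and at most $\ell^{1/3}$ boundary edges. We record three consequences of (\ref{count}) and (\ref{size}).

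\begin{itemize}
\item[(T1)] The expected number of thin sets spanned by a tree from a family $\cF$ is at most $n^{1+o(1)}w(\cF)$.
\item[(T2)] Requiring a cycle costs a further factor $k^2p$. So a.a.s.\ only $n^{o(1)}$ vertices lie in thin sets with a cycle, and for any fixed $c$ no such set has $c\ell$ or more vertices.
\item[(T3)] For $j=ck$ the sum in (\ref{count}) is at most $(ed/c)^{ck}$. So, for small $c$ and large $C$, a.a.s.\ the connected sets $S$ with $C\ln L\le|S|\le L^2$ and $|\partial S|\le c|S|$ cover volume at most $n/L^{30}$.
\end{itemize}

From (F1), treating large and small $|S|$ separately, we also get
\begin{equation}\label{iso}
|\partial S|\ge c\,\vol(S)\quad\text{for connected $S\subseteq H$ with }C\ell\le\vol(S)\le\vol(H)/2.
\end{equation}

\begin{lemma}\label{green}
A.a.s.\ the following hold for all $A\in\cA$ and $x\in A\cap H$. First, $\ex_x\tau_A\le C\ell\,g_A(x,x)+o(\ell^2)$. Second, if $g_A(x,x)>\sqrt\ell$, then $x$ lies in a thin set $U\subseteq A$ with
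\[\vol(U)\le C\ell,\qquad|U|\ge g_A(x,x)-\sqrt\ell,\qquad\ex_x(\tau_A-\tau_U)=o(\ell^2).\]
\end{lemma}
\begin{proof}
The function $g=g_A(x,\cdot)$ is the voltage of a unit current from $x$ to the complement of $A$. For $0\le h<g(x)$, the set $U_h=\{g>h\}$ is connected and contains $x$, and the voltage drops over $\partial U_h$ sum to 1. Put $V(h)=\vol(U_h)$.

If $V(h)\ge C\ell$, then by (\ref{iso}) at least $cV(h)$ boundary edges have drop at most $C/V(h)$. So $V(h-C/V(h))\ge(1+c)V(h)$ as long as the new level is non-negative. When we iterate, the decrements form a geometric series, and the volume cannot grow for ever. Thus $h\le C/V(h)$. In all cases, then, $V(h)\le C\ell+C/h$.

By (F1), $e(U_h)\le2|U_h|\le C\ell+CV(h)/d$. Counting boundary edges and inner edges separately,
\[\int_h^{(d+1)h}V=\sum_{v\in U_h}\deg(v)\min\{g(v)-h,dh\}\le1+2e(U_h)dh\le C+C\ell dh.\]
Sum this over geometric scales down to $n^{-2}$. For $h\le n$ we obtain
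\[\int_0^hV\le C\ell h+CL/\ln(d+1)=C\ell h+o(\ell^2).\]
Taking $h=g(x)$ proves the first claim. The maximum principle gives $g-g_{U_h}(x,\cdot)\le\min\{g,h\}$, so the same integral bounds $\ex_x(\tau_A-\tau_{U_h})$.

Truncate $g$ to the interval $[1,\sqrt\ell]$. The truncated function has energy at most $\sqrt\ell$, and it varies on at most $V(1)\le C\ell$ edges. By Cauchy--Schwarz, $\int_1^{\sqrt\ell}|\partial U_h|\,dh\le C\ell^{3/4}$. So $U=U_h$ is thin for some $h\in[1,\sqrt\ell]$. Finally $g(x)\le h+|U|$, because no drop exceeds 1.
\end{proof}

\begin{proofof}{Lemma \ref{free}}
By Lemma~\ref{green}, a vertex of $H$ that is not $\eta$-free lies in a thin set with at least $c\eta\ell$ vertices. Apply (T1) and (\ref{size}). The vertices of $R(G)\setminus H$ lie in small components with cycles, and (T2) covers these.
\end{proofof}

For an integer $t$, let $\mathrm d_x(t)$ be the total variation distance between $\pi$ and the law of the discrete walk from $x$ after $\lfloor\xi t\rfloor$ steps. For every set $S$,
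\begin{equation}\label{lower}
\mathrm d_x(t)\ge\p_x[\hat\tau_S>\xi t]-\pi(S).
\end{equation}
The next lemma is a converse, in the spirit of~\cite{BHP}. Put $s_0=\lceil(\ln L)^4\rceil$.

\begin{lemma}\label{hit}
A.a.s., for all $x\in H$ and $t\le L^3$,
\[\mathrm d_x(t)\le\max_{A\in\cA}\p_x[\hat\tau_A+s_0>\xi t]+L^{-3}.\]
\end{lemma}
\begin{proof}
Every $S\subseteq H$ with $\pi(S)\le1/2$ satisfies
\begin{equation}\label{weak}
\vol(S)\le C(\ln L)|\partial S|+Cn/L^{30}.
\end{equation}
Indeed, (\ref{iso}) handles its components of volume at least $C\ell$. Any other component $S'$ has $\vol(S')\le4|S'|+|\partial S'|$ and $|\partial S'|\ge1$, and (T3) completes the estimate.

Next, every 2-colouring of $H$ has at least $c\,\vol(H)$ monochromatic edges. For $G_{n,p}$ this follows from (F2) when $d\le100$, and from Chernoff's bound and a union bound when $d>100$. It passes to $H$ by (T2).

We deduce (\ref{weak}) for the bipartite double cover of $H$. Let $S$ have layers $S_0,S_1$ and at most half the volume. Put $X=H\setminus(S_0\cup S_1)$, so that $\pi(S_0\cap S_1)\le\pi(X)$. Every edge leaving $X$ lifts to an edge of $\partial S$. If $\pi(X)$ exceeds a small constant, apply (\ref{weak}) to the smaller of $X$ and its complement. Otherwise colour $H$ by membership of $S_0$. At least $c\,\vol(H)$ monochromatic edges avoid $X\cup(S_0\cap S_1)$, and they lift to edges of $\partial S$.

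Let $\Phi$ be a function on the cover with $|\Phi|\le1$. As in the proof of Cheeger's inequality, subtract a median, apply (\ref{weak}) to the level sets of the squares of the positive and negative parts, and use Cauchy--Schwarz. This gives $\mathrm{Var}\,\Phi\le C(\ln L)^2\mathcal E(\Phi)+CL^{-30}$, where $\mathcal E$ is the Dirichlet form of the walk. Take $\Phi$ equal to $\phi$ on one layer and $P\phi$ on the other, where $|\phi|\le1$ and $\pi(\phi)=0$. In $L^2(\pi)$ we get
\[\|\phi\|^2\le C(\ln L)^2\big(\|\phi\|^2-\|P\phi\|^2\big)+CL^{-30}.\]
By iteration, $\|P^s\phi\|^2\le CL^{-30}$ for $s\ge s_0$.

Given $S\subseteq H$, let $A$ be the set of $v$ such that $|P^s(v,S)-\pi(S)|>L^{-3}$ for some $s\in[s_0,L^3]$. By Chebyshev's inequality $\pi(A)\le CL^{-21}$, so $A\in\cA$. The strong Markov property at $\hat\tau_A$ gives the lemma.
\end{proof}

\begin{proofof}{Lemma \ref{reduce}}
A decoration has one boundary edge, and its complement in $H$ is connected and contains the core. By (\ref{iso}) it has at most $K\ell$ vertices. By (T2) no trap lies outside $H$. It follows that a.a.s.\ the traps are exactly the decorations in $\cT$.

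Call a random time $\tau$ {\em slow} if $\p[\tau>\xi t']\ge\eps-o(1)$ for some $t'\sim t^*$. Slowness is unaffected by changes of mean $o(\ell^2)$, and by passing between discrete and continuous time. We claim that a.a.s.\ the following holds.

\smallskip
{\em If $A\in\cA$ and $\tau_A$ is slow from $x\in H$, then $x$ lies in a decoration $T$ with $Q_0(T,x)\ge(1-o(1))t^*$.}
\smallskip

Take $U$ from Lemma~\ref{green}. Then $\tau_U$ is slow and $|U|\ge c\ell$, so $U$ induces a tree by (T2). For $e\in\partial U$, let $T_e$ be this tree hung by $e$, with all other boundary edges removed. By (T1) and Lemma~\ref{first}, a.a.s.\ every tree arising in this way has $Q_0(T_e)\le(1+o(1))t^*$. Hence $\p_x[\hat\tau_{T_e}>\xi t']\le\eps+o(1)$. Here we use Lemma~\ref{smooth}(a),(b), or Markov's inequality if $x$ is close to $e$.

Couple the walks in $U$ and $T_e$ until the former leaves $U$. If it leaves at distance at least $\eta\ell$ from $e$, then with probability at least $c_\eta$ the latter needs more than $t'$ further steps. So
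\[\eps+o(1)\ge\p_x[\hat\tau_U>\xi t']+c_\eta\,\p_x[\hat\tau_U\le\xi t',\ \text{exit at distance}\ge\eta\ell\text{ from }e].\]
The first probability is therefore $\eps+o(1)$, and the second is $o(1)$ for every $e$. This is impossible if two boundary edges are at distance $2\eta\ell$ or more in $U$. Thus all boundary edges are within distance $o(\ell)$ of each other.

Let $r$ be the core vertex nearest to $x$. If $r\in U$, follow the core from $r$ in two directions. Both paths leave the tree $U$, so $r$ lies between two boundary edges. Thus $\ex_r\tau_U\le\vol(U)g_U(r,r)=o(\ell^2)$. Whether or not $r\in U$, the passage time from $x$ to $r$ is therefore slow. In particular $x$ lies at depth at least $c\ell$ in a decoration, and Lemma~\ref{smooth}(c) proves the claim.

Part (ii) follows, since a trap of value greater than $t$ gives a slow exit time from a set $A\cup T$. (Lemma~\ref{green} and the claim are unchanged if the size limit in $\cA$ is doubled.)

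For (i), suppose $Q^*>t$. Then $F(t)>\eps$ for some trap $T$ and some $x$ and $A$. By Lemma~\ref{smooth}(b),(c),
\[\p_x[\hat\tau_{A\cup T}>\xi(t-s_1)]\ge\eps+cs_1\ell^{-2}.\]
As $\pi(A\cup T)\le L^{-3}$, (\ref{lower}) gives $\mathrm d_x(t')>\eps$ for all $t'\le t-s_1$.

Now suppose $Q^*\le t$ but $\mathrm d_x(t')\ge\eps$ for some $x$, where $t'=\lfloor t+s_1\rfloor$. By Lemma~\ref{hit}, some $A\in\cA$ has $\p_x[\hat\tau_A+s_0>\xi t']\ge\eps-L^{-3}$. By the claim, $x$ lies in a trap $T$ at depth at least $c_0\ell$. So $F(t)\le\eps$ for the exit time from $A\cup T$. Lemma~\ref{smooth} then bounds the same probability by $\eps-cs_1\ell^{-2}+Cs_0\ell^{-2}$, a contradiction.
\end{proofof}

\section{Counting the Traps}\label{traps}

\begin{proofof}{Lemma \ref{poisson}}
We begin with two observations.

First, the twigs containing a given vertex cover at most $2L^2$ vertices. Indeed, two intersecting twigs are nested or together form a whole component.

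Second, suppose that we change edges of $G$ in a way that the walk cannot notice before visiting a set $S$. Let $h(r,S)$ be the probability that the discrete walk from $r$ in $G$ visits $S$ within $L^3$ steps. For all $x$ and $A$, the function $F$ changes on $[t,t+1]$ by at most $h(r,S)+n^{-5}$. By Lemma~\ref{smooth}(c), $\chi(Q_{G,r}(T)-t)$ changes by at most $C\ell^2(h(r,S)+n^{-5})$.

Write $\Lambda=\Lambda_\cF(t)$. Adding an edge $uv$ changes $R(G)$ by at most $8L^2$ vertices. By reversibility, $\sum_rh(r,\{u,v\})\le(L^3+1)(\deg u+\deg v+2)$. So $\Lambda$ changes by at most $n^{o(1)}w(\cT)(\deg u+\deg v+2)$, and (\ref{ES}) gives $\mathrm{Var}\,\Lambda\le n^{-0.8+o(1)}$.

For $\theta\in[0,1]$ put $\chi_i=\chi(Q^{(i)}-t)$, $\Pi_\theta=\prod_i(1-\theta\chi_i)$ and $\Psi(\theta)=\ex\Pi_\theta$. Then
\[-\Psi'(\theta)=\ex\sum_i\chi_i\prod_{j\ne i}(1-\theta\chi_j).\]
Delete all edges meeting the $i$-th trap. This is a bijection onto triples consisting of a graph $G$, a vertex $r\in R(G)$, and a copy of some $T\in\cF$ on isolated vertices of $G$. If $G$ has $N_0$ isolated vertices and $|T|=k$, the pair $(r,T)$ receives the factor
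\[\frac{N_0(N_0-1)\cdots(N_0-k+1)}{|\mathrm{Aut}\,T|}\Big(\frac p{1-p}\Big)^k.\]
When $|N_0-ne^{-d}|\le n^{2/3}$, this is $(1+o(1))w(T)$. The opposite event has probability $n^{-\omega(1)}$, by Bernstein's inequality for the edge exposure martingale. It is negligible, as the factors always sum to at most $n^{O(1)}$.

It remains to compare the other traps of $G+_rT$ with the traps of $G$. As $r\in R(G)$, no twig of either graph contains $r$. No proper branch of $T$ is a trap. So both graphs have the same candidates, namely the twigs $T'\in\cF$ of $G$ hanging from a vertex $r'$. By (T1) their expected number is at most $n^{1+o(1)}w(\cT)$.

Whether $T'$ is a trap can change only if $r$ and $r'$ share a twig of $G^{T'}$. This allows at most $2L^2$ choices of $r$. Also $\sum_rh(r',\{r\})\le L^3+1$, so the changes in the factor belonging to $T'$ sum over $r$ to $n^{o(1)}$. The total error in replacing the product by $\Pi_\theta(G)$ is thus at most $n^{1+o(1)}w(\cT)^2=o(1)$. With the variance bound we get, uniformly in $\theta$,
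\[-\Psi'(\theta)=(1+o(1))\ex[\Lambda\Pi_\theta]+o(1)=\Psi(\theta)\,\ex\Lambda+o(1+\ex\Lambda).\]
Solving this with $\Psi(0)=1$ gives $\Psi(1)=e^{-\ex\Lambda}+o(1)$.
\end{proofof}

\section{The Heart of the Argument}\label{heart}

We now prove Lemma~\ref{ratio}. Fix a sequence of graphs $G$ with $o(1)$-free vertices $r$, and write $Q=Q_{G,r}$. From here on $\eta$ denotes a small constant.

If $|T|\le K\ell$, the exit time from $A\cup T$ starting at $r$ has mean $o(\ell^2)$. So part (i) follows from Lemmas~\ref{smooth}(d) and~\ref{first}.

For part (ii) it suffices to prove that
\begin{equation}\label{goal}
\liminf\nu(t+u\sigma)/\nu(t)\ge e^{-u}\quad\text{for all $t\sim t^*$ and all real }u,
\end{equation}
since we may exchange $t$ and $t+u\sigma$. We arrange the trees in sequences along which $Q$ grows in small, nearly equal steps. A {\em ladder} consists of trees $T_0,T_1,\dots$, a random index $X$ and an index $k$, with the following properties.

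\begin{itemize}
\item[(L1)] Either $X$ is Poisson with mean $\Theta_\eta(\sigma)$ and $k=O(\sigma)$, or $X$ is $\mathrm{Bin}(N,1/2)$ with $N=O(\sigma)$ and $N-k\ge c_\eta\sigma$.
\item[(L2)] There are non-decreasing numbers $Q_i\le Q(T_i)$ with $Q_k>t$, and there is $\gamma=\Theta(\eta\sigma)$, such that $Q_{i+1}-Q_i=(1+O(\eta))\gamma$ for $|i-k|\le c_\eta\sigma$.
\end{itemize}

All constants are uniform over ladders. Only those with a subscript depend on $\eta$.

\begin{lemma}\label{ladder}
Inequality (\ref{goal}) holds for $t$ if both of the following hold.
\begin{itemize}
\item[(A)] For each small fixed $\delta>0$ and $v=\pm\delta\sigma$,
\[\ln\nu(t+v\sigma)\le\ln\nu(t)-v+C\delta|v|+o(\sigma).\]
\item[(B)] For each small fixed $\eta>0$ there is a measure $\mu$ on ladders with
\[\int\p[T_X\in\cdot\,]\,d\mu\le w,\qquad\int\p[X\ge k]\,d\mu\ge(1-o(1))\nu(t).\]
\end{itemize}
\end{lemma}
\begin{proof}
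Fix a ladder and put $r_i=\p[X=i]/\p[X=i+1]$, with $r_i=0$ for $i<0$. By (L1), for $|i-k|\le c_\eta\sigma/2$ these increasing ratios are bounded and change by $O_\eta(1/\sigma)$ per step. From
\[\frac{\p[X\ge i]}{\p[X=i]}=1+\frac1{r_i}+\frac1{r_ir_{i+1}}+\cdots\]
we get $\p[X\ge i+1]/\p[X\ge i]=\min\{1,1/r_i\}+o(1)$ uniformly. So, with $\theta=\ln\max\{1,r_k\}$ and $|j|\le c_\eta\sigma/2$,
\[\ln\frac{\p[X\ge k+j]}{\p[X\ge k]}=-j\theta+O_\eta(j^2/\sigma)+o(|j|).\]

Let $|v|\le\delta\sigma$, with $\delta$ small in terms of $\eta$, and take $j=\lceil(v+C\eta|v|)\sigma/\gamma\rceil$. By (L2), $Q(T_i)>t+v\sigma$ for all indices $i\ge k+j$. With $y=\theta\sigma/\gamma\ge0$, it follows that
\[\ln\frac{\p[Q(T_X)>t+v\sigma]}{\p[X\ge k]}\ge-yv-C\eta(1+y)(1+|v|).\]
Let $\bar y$ be the average of $y$ under the probability measure proportional to $\p[X\ge k]\,d\mu$. By (B) and Jensen's inequality,
\begin{equation}\label{jensen}
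\ln\nu(t+v\sigma)\ge\ln\nu(t)-\bar yv-C\eta(1+\bar y)(1+|v|)-o(1).
\end{equation}
The number $\bar y$ does not depend on $v$. Comparing (\ref{jensen}) with (A) at $v=\pm\delta\sigma$ gives $\bar y=1+O(\eta)$. Now put $v=u$ in (\ref{jensen}) and let $\eta\to0$.
\end{proof}

\subsection{Bounded degree: adding leaves near the root}

Here $\sigma=\Theta(\ell)=\Theta(L)$. For $v=\pm\delta\sigma$, part (i) gives $\ln\nu(t+v\sigma)=-L\sqrt{1+2v/L}+o(L)$, which implies (A). We construct the ladders.

Say that $T$ has a {\em trunk} if it has vertices of depth at least $c_0\ell$, and all of them descend from one vertex $y_0$ of depth $\lceil2\eta\ell\rceil$. Suppose that $|T|\le K\ell$ and $Q(T,x)>t$ with $|x|\ge c_0\ell$, but $T$ has no trunk. Then a branch with at least $c_0\ell/2$ vertices leaves the spine at depth at most $2\eta\ell$. Removing it saves mean time $O(\eta\ell^2)$. By Lemma~\ref{smooth}(d), what remains has $Q_0\ge(1-C\sqrt\eta)t^*$. By Lemma~\ref{first} and (\ref{size}), such trees have total weight at most
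\[K\ell\cdot n^{-1+C\sqrt\eta+o(1)}\cdot n^{-c}=o(\nu(t)).\]

In a tree with a trunk, let $J$ be the set of ancestors of $y_0$ with depth in $[\eta\ell,(\eta+\eta^2)\ell]$. Adding or removing leaves at $J$ does not affect the trunk. Under $\mu$, choose with weight $w$ a tree $T_0$ with a trunk and no leaves at $J$. Obtain $T_{i+1}$ from $T_i$ by attaching a leaf at a uniform vertex of $J$. Let $X$ be Poisson with mean $q|J|$, and multiply $\mu$ by $e^{q|J|}$. Then $\int\p[T_X\in\cdot\,]\,d\mu$ is the restriction of $w$ to trees with a trunk.

Let $k$ be the first index with $Q(T_k)>t$. Discard the sequence if there is none, or if $|T_k|>K\ell$. This loses at most $n^{-3}$ of $\nu(t)$. So (L1) and the inequalities in (B) hold.

For (L2), choose $x$ and $A$ attaining $Q(T_k)$, and let $Q_i=Q[\tau_{A\cup T_i}]$ for the walk from $x$. These numbers are non-decreasing by Lemma~\ref{surgery}(a). Let $f_0$ be the smooth density of the passage time from $x$ to $y_0$, which does not depend on $i$.

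Let $|i-k|\le\eta\ell$. The exit time from $y_0$ or any of its ancestors has mean $O(\eta\ell^2)$. So the density of the exit time from $x$ is $f_0+O(\eta\ell^{-2})$. For $y\in J$ we have $g^\la(x,y)=\varphi_y(x)g^\la(y,y)$. Thus, by Lemma~\ref{surgery}(a), $D/(2g(y,y))$ is also $f_0$ convolved with a law of mean $O(\eta\ell^2)$. Since $g(y,y)=(1+O(\eta))\eta\ell$,
\[D(s)=2\eta\ell\,\big(f_0(s)+O(\eta\ell^{-2})\big).\]
By Lemma~\ref{smooth}(c), each step changes $Q_i$ by $O(\eta\ell)$, so $|Q_i-Q_k|=O(\eta\ell^2)$. Dividing the change in $F$ by its slope gives
\[Q_{i+1}-Q_i=(1+O(\eta))\,2\eta\ell\,\frac{\ex f_0(\xi Q_k)}{\ex[\xi f_0(\xi Q_k)]}.\]
Both expectations are $\Theta(\ell^{-2})$, by Lemma~\ref{smooth}(a),(c). This proves (L2), and with it part (ii) for bounded $d$.

\subsection{Growing degree: moving leaves near the tip}

Now let $d\to\infty$, so that $t^*=a\ell^2$. Leaves near the root are too expensive, and we work at the other end of the tree.

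By (\ref{size}), Lemma~\ref{smooth}(d) and Lemma~\ref{path}, we can choose $\delta_n\to0$ with three properties: $\delta_n\ell/\psi\to\infty$; trees with more than $(1+\delta_n)\ell$ vertices have weight $o(\nu(t))$; and in any other tree, $Q(T,x)>t$ implies
\begin{equation}\label{straight}
(1-\delta_n)\ell\le|x|\le|T|\le(1+\delta_n)\ell.
\end{equation}

The first $\lfloor(1-10\delta_n)\ell\rfloor$ beads of a marked tree form its {\em base}, and the rest form its {\em top}. Suppose that the top has $m$ vertices, and that the branches rooted at its spine vertices have sizes $m_1<m_2<\dots<m_s=m$. Define its {\em deficit} by
\[\Delta=m^2-\sum_j(2m_j-1)=\sum_{i\in[m]\setminus\{m_1,\dots,m_s\}}(2i-1).\]
This is the mean time lost in crossing the top, compared with a path. At most $\sqrt\Delta$ vertices of the top are off the spine. The bead sizes are determined by a partition of $\Delta$, and there are at most $e^{C\sqrt\Delta}$ partitions. So (\ref{size}) gives
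\begin{equation}\label{tops}
w(\text{tops with $m$ vertices and deficit }\Delta)\le q^me^{C\sqrt\Delta}.
\end{equation}
Put $\rho=\ex f_\infty(\xi a)/\ex[\xi f_\infty(\xi a)]$.

\begin{lemma}\label{tip}
Consider marked trees with a given base, a non-empty top and $|T|\sim\ell$. Sliding a leaf other than $x$ one step towards $x$ along the spine of the top increases $Q(T,x)$ by $2\rho+o(1)$. Moreover, if $Q^m$ is the value when the top is a path with $m$ vertices ending at $x$, then
\[Q(T,x)=Q^m-(\rho+o(1))\Delta,\qquad Q^{m+1}-Q^m=(1+o(1))d\sigma.\]
\end{lemma}
\begin{proof}
Our estimates are uniform in $A$, so they pass to the maximum over $A$. For all these trees $\tau/\ell^2$ converges in law to $\tau_\infty$, and by smoothness the rescaled densities converge uniformly. So $Q[\tau]\sim a\ell^2$, and $-F'\sim\ell^{-2}\ex[\xi f_\infty(\xi a)]$ there. By Lemma~\ref{surgery}(b), sliding a leaf within the top changes $Q[\tau]$ by $2\rho+o(1)$ along a spine edge, and by $o(1)$ along any other edge. Moving the mark to a leaf attached at $x$ adds an independent time of mean 1, so it adds $\rho+o(1)$.

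To turn the top into a path, repeatedly take a leaf off the spine, slide it back to the spine, slide it along the spine to $x$, and move the mark to it. A slide along the spine lowers the deficit by 2, and a move of the mark lowers it by 1. The other slides leave it unchanged, and there are at most $\sqrt\Delta\cdot\sqrt\Delta$ of them. This proves the first formula.

For the second, attach a leaf at $x$. By Lemma~\ref{surgery}(a), $D$ is $2g(x,x)\sim2\ell$ times a smooth probability density. The rescaled time of the last departure from $x$ has the same limit as for a bare path, because side branches cause a mean delay $o(\ell^2)$ and a return from $r$ to $x$ has probability $o(1)$. That limit has transform $\tanh\sqrt{2\la}/\sqrt{2\la}$. So the rescaled density has limiting transform
\[\frac{\tanh\sqrt{2\la}}{\sqrt{2\la}\cosh\sqrt{2\la}}=-\frac{d}{d\la}\,\frac1{\cosh\sqrt{2\la}},\]
which is that of $sf_\infty(s)$. Hence $Q[\tau]$ increases by $(2a+o(1))\ell\sim d\sigma$. Moving the mark adds only $O(1)$.
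\end{proof}

Below we repeatedly use that marked trees with $|T|\le2\ell$, $|x|\ge c_0\ell$ and $Q(T,x)>t'$ have total weight at most $2\ell\nu(t')$.

\paragraph{The deficit is small.}
Let $B_0$ be a large constant. Call $(T,x)$ {\em good} if $Q(T,x)>t$, (\ref{straight}) holds, and $\Delta\le B_0^2\psi^2$. Suppose that only the last condition fails. Replace the top by a path with $m-j$ vertices, where $j=\lfloor c\Delta/\ell\rfloor=o(m)$. By Lemma~\ref{tip} the value still exceeds $t$. Since $\Delta/\ell\ge B_0^2$ and $d\Delta/\ell\ge cB_0\sqrt\Delta$, (\ref{tops}) shows that the marked trees with this deficit have weight at most
\[q^je^{C\sqrt\Delta}\cdot2\ell\nu(t)\le2\ell e^{-\sqrt\Delta}\nu(t).\]
Summing over $\Delta$, we see that trees with a good mark carry $(1-o(1))\nu(t)$.

A good marked tree has at most $B_0\psi$ vertices off the spine in its top, and at most $2\delta_n\ell$ in its base. So its deepest vertices have a common ancestor $y_1$ at distance $\lceil2B_0\psi\rceil$ from them, and $y_1$ is an ancestor of $x$. The vertex $y_1$ is determined by $T$ alone, and its branch has $O(\psi)$ vertices.

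\paragraph{Proof of part (iii).}
Let $b=\lceil B_1\psi\rceil$ with $B_1\ge8B_0$ fixed. In a tree with a good mark, consider the $b$ beads following $y_1$ in the direction of $r$. At least $b/2$ consecutive pairs of them consist of single vertices. Replace one such pair by one bead with two vertices. This preserves the weight and the vertex $y_1$. It reverses a slide of a branch containing $x$, so by Lemma~\ref{surgery}(b) it changes $Q(T,x)$ by $O(b)$. In the image there are at most $B_0\psi+1$ places where the change can have been made. Hence
\[\nu(t-Cb)\ge(1-o(1))\frac{b}{2(B_0\psi+1)}\,\nu(t),\]
and (iii) follows by taking $B_1$ large.

\medskip
For the rest of the section assume $d=o(L^{1/3})$. Then $\psi=\sigma$ and $d=o(\sigma)$.

\paragraph{Condition (A).}
We show that
\begin{equation}\label{rough}
\ln\nu(t+v\sigma)=\ln\nu(t)-v+o(\sigma)\qquad\text{for }v=O(\sigma).
\end{equation}
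Take a good marked tree and an integer $j=O(\sigma/d)$. If $j\ge0$, insert $j$ one-vertex beads at the start of the top. If $j<0$, delete the first $|j|$ one-vertex beads of the top. The deficit does not increase, so by Lemma~\ref{tip} the new value exceeds $t+jd\sigma-o(\sigma^2)$.

Because $d=o(\sigma)$, there is an integer $j=(v+o(\sigma))/d$ for which this is at least $t+v\sigma$. The weight is multiplied by $q^j=e^{-v+o(\sigma)}$. Each image has at most $\binom{\lceil2\ell\rceil}{|j|}=\exp(O(\sigma\ln d/d))=e^{o(\sigma)}$ preimages. This proves the lower bound in (\ref{rough}). Exchanging $t$ and $t+v\sigma$ gives the upper bound.

\paragraph{There are many leaves to move.}
Let $J_1$ consist of the $\lfloor\eta^2\sigma\rfloor$ nearest ancestors of $y_1$. Let $J_2$ be $J_1$ shifted by $\lfloor\eta\sigma\rfloor$ steps towards $r$. Put $j=\lfloor c_\eta\sigma\rfloor$, with $c_\eta$ small. We claim that good marked trees with fewer than $j$ leaves at $J_2$ have weight $o(\nu(t))$.

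Among the $b=\lceil2B_0\sigma\rceil$ beads following $J_2$ towards $r$, at least half are single vertices. Delete $j$ of those, and replace the $i<j$ leaves at $J_2$ by $i+j$ leaves placed anywhere on $J_2$. The size is unchanged and the deficit grows by $O(j\sigma)$. By Lemma~\ref{tip}, the new value exceeds $t-Cj\sigma$.

There are at least $\binom{\lceil b/2\rceil}j$ ways to delete the beads. The image determines $J_2$, so there are at most $\binom bj$ ways to restore them. The ratio of these numbers is at least $3^{-j}$. The deletions multiply the weight by $q^{-j}$, and the extra leaves multiply it by at least $(q|J_2|/2j)^j$. By (\ref{rough}), the weight in question is at most
\[\Big(\frac{6j}{|J_2|}\Big)^j\,2\ell\,\nu(t-Cj\sigma)\le\Big(\frac{6e^Cj}{|J_2|}\Big)^je^{o(\sigma)}\nu(t).\]
This is $o(\nu(t))$ when $c_\eta$ is small enough.

\paragraph{Condition (B).}
Consider the trees whose deepest vertices have a common ancestor $y_1$ at distance $\lceil2B_0\sigma\rceil$ from them, with $|y_1|\ge\ell/2$. Moving leaves between $J_1$ and $J_2$ preserves this class and both sets. Under $\mu$, choose such a tree with weight $w$, and remove its $N$ leaves at $J_1\cup J_2$. Give each of them independent uniform positions in $J_1$ and in $J_2$. For $0\le i\le N$, let $T_i$ have the first $i$ leaves at their positions in $J_1$ and the others at their positions in $J_2$. If $X$ is $\mathrm{Bin}(N,1/2)$, then $\int\p[T_X\in\cdot\,]\,d\mu$ is the restriction of $w$ to the class.

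Let $k$ be the least index such that $T_k$ has a good mark $x$ and $N-k\ge j$. Discard the sequence if there is none. The preceding steps give $\int\p[X\ge k]\,d\mu\ge(1-o(1))\nu(t)$. Since $N\le B_0\sigma$, (L1) holds.

Put $Q_i=Q(T_i,x)$. Passing from $T_i$ to $T_{i+1}$ slides one leaf by $(1+O(\eta))\eta\sigma$ steps towards $x$. So Lemma~\ref{tip} gives (L2) with $\gamma=2\rho\eta\sigma$. Lemma~\ref{ladder} now proves part (ii), and the proof of Lemma~\ref{ratio} is complete.\proofbox

\section{Concluding Remarks}

Up to an error $(\ln\ln n)^5$, the mixing time is the value of the slowest decoration, and for $d=o((\ln n)^{1/3})$ this value has Gumbel fluctuations. The proofs give $\bar M\sim t^*$, but they do not give an explicit expansion of $\bar M$ down to the scale of the fluctuations.

The hypothesis $d=o((\ln n)^{1/3})$ is needed for (\ref{rough}). It says that the logarithmic cost $d$ of one more vertex is small compared with $\sigma$, the order of the entropy of the tip. We expect that beyond this point the integrality of the size of the decoration becomes visible, and that Theorem~\ref{gumbel} fails. We have not proved this; there we have only the upper bound of Theorem~\ref{tight}. That theorem stops just short of degrees of order $\sqrt{\ln n\ln\ln n}$, where the time spent after leaving the decoration becomes comparable with the time spent inside it.

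\end{document}
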